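\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Degeneration of shrinking Ricci solitons]
{Degeneration of shrinking Ricci solitons\\ without Cheeger--Colding structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Zhang proved that a noncollapsed Gromov--Hausdorff limit of closed shrinking
Ricci solitons of bounded diameter is a smooth soliton off a closed set of
codimension at least two. We give a short direct proof, which includes the
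Einstein case. It uses no structure theory of Ricci limit spaces, no conformal
change and no Ricci flow. The main step combines a cross product with the
Euclidean isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds are connected and have dimension $n\ge2$. A point of a limit space $Y$
is \emph{singular} if some tangent cone there is not isometric to $\R^n$. Write
$\mathcal S$ for the singular set and $\mathcal R=Y\setminus\mathcal S$.

\begin{theorem}[Z.~Zhang {\cite[Theorem 1.1]{Z}}]\label{main}
Let $(M_k,g_k,f_k)$ be closed $n$-manifolds with
\[
\Ric+\nabla^2f_k=\tfrac12g_k,\qquad \Vol(M_k)\ge v>0,\qquad \diam(M_k)\le D .
\]
A subsequence converges in the Gromov--Hausdorff sense to a compact length space
$(Y,d)$ with the following properties.
\begin{enumerate}
\item[(i)] $\mathcal S$ is closed and has Hausdorff dimension at most $n-2$.
\item[(ii)] $\mathcal R$ is a smooth $n$-manifold, on which $(g_k,f_k)$ converges
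smoothly to a solution $(g_\infty,f_\infty)$ of
$\Ric+\nabla^2f_\infty=\frac12g_\infty$.
\item[(iii)] $\mathcal R$ is connected and dense, and $d|_{\mathcal R}$ is the
Riemannian distance of $g_\infty$.
\end{enumerate}
\end{theorem}

Smooth convergence on an open set $U$ has its usual meaning: on an exhaustion of
$U$ there are embeddings $\psi_k$ into $M_k$, compatible with the
Gromov--Hausdorff convergence, such that $\psi_k^*g_k$ and $f_k\circ\psi_k$
converge in $C^\infty_{\rm loc}(U)$.

\subsection*{Previous proofs}
Zhang observed that the metrics $e^{-2f_k/(n-2)}g_k$ have bounded Ricci curvature.
He applied the structure theory of Cheeger and Colding \cite{CC0,CC1,CC2} to them,
transferred the conclusions to $g_k$, and obtained smoothness from Perelman's
pseudolocality theorem. H.~Li, Y.~Li and B.~Wang \cite{LLW} replaced pseudolocality
by elliptic regularity for the conformal metric and treated noncompact solitons.
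Specialized to closed manifolds, theirs is the simplest earlier proof I know.
A second route extends Cheeger--Colding theory to Bakry--\'Emery curvature; see
F.~Wang and X.~Zhu \cite{WZ}, and Q.~S.~Zhang and M.~Zhu \cite{ZZ}. There is also
Bamler's more general theory of limits of Ricci flows \cite{B}. Building on
Cheeger and Naber \cite{CN}, the papers \cite{ZZ,LLW} improve the codimension to
four. That improvement is not part of Theorem~\ref{main} and is not reproved here.

The conformal proofs reduce Theorem~\ref{main} to a theorem of Cheeger and Colding
that already contains its Einstein case. Behind that theorem lie the almost
splitting theorem, the theorem that almost volume cones are almost metric cones
\cite{CC0}, volume convergence \cite{Co}, and the stratification of the singular
set together with the exclusion of half-spaces \cite{CC1}. The other routes
develop analogues of these results.

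\subsection*{What is new}
We prove Theorem~\ref{main} without quoting or reproving any of those theorems.
In particular, we never show that a limit space splits or is a metric cone.
They are all replaced by one statement about smooth manifolds,
Proposition~\ref{key}: \emph{near a point where the curvature blows up, any finite
set of points with almost constant volume ratio is almost isometric to a subset of
$\R^{n-2}$.}

Its proof runs as follows. Each such point gives a function $b$ with
$\nabla^2b\approx g$. If the points do not fit in $\R^{n-2}$, differences of these
functions give $n-1$ almost parallel orthonormal gradients. Their cross product,
paired with $\nabla b$, is an $n$-th coordinate. The isoperimetric inequality in
$\R^n$ then forces almost Euclidean volume, and this bounds the curvature.

The outside inputs are the basic soliton identities, the Bochner formula,
Laplacian comparison, linear elliptic theory, Gromov's precompactness theorem,
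Cheeger--Gromov compactness for bounded \emph{sectional} curvature, and the sharp
Sobolev inequality in $\R^n$.

\subsection*{Borrowed ideas}
Lemma~\ref{gap} is Anderson's blow-up argument \cite{A}. The segment inequality
and the estimate in Lemma~\ref{radial} go back to \cite{CC0}, with weighted
versions in \cite{WZ}. Our proof of that lemma solves one global equation, so it
needs neither the Cheng--Yau estimate nor special cutoff functions. Differences of
radial functions are used for cone splitting in \cite{CJN}. The cross product is a
real analogue of the K\"ahler construction $\langle J\nabla u,\nabla b\rangle$;
see \cite{HJ}. Degree arguments are familiar from volume convergence; see
\cite{Co,MP}. The covering argument is of Almgren--White type \cite{W}, and the
connectedness argument follows \cite{CC2}. We prove what we use from these
sources.

\section{Standard facts}\label{facts}

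On a closed shrinking soliton the scalar curvature satisfies $\Sc\ge0$ and
$\Sc+\Delta f=n/2$. After adding a constant to $f$, we also have
$\Sc+|\nabla f|^2=f$; see \cite[Chapter 4]{CLN}. Thus $f\ge0$, the function
$\sqrt f$ is $\frac12$-Lipschitz, and $f=\Sc\le n/2$ at a minimum of $f$.
If $\diam M\le D$, it follows that
$|\nabla f|\le\sqrt f\le A:=\sqrt{n/2}+D/2$.

Put $dm=e^{-f}d\vol$ and $L=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, so that
$L$ is symmetric with respect to $m$. After replacing $g$ by $s^{-2}g$, where
$0<s\le1$, we have
\begin{equation}\label{sol}
\Ric+\nabla^2f=\tfrac{s^2}2g,\qquad Lf=s^2(\tfrac n2-f),\qquad
0\le f\le A^2,\qquad|\nabla f|\le As .
\end{equation}
Call any closed $(M,g,f)$ satisfying \eqref{sol} an \emph{$s$-soliton}. The
measures $m$ and $\vol$ are uniformly comparable, so either may be used for $L^p$
convergence. Let $\omega_n$ be the volume of the unit ball in $\R^n$.

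\subsection*{Bochner formula and comparison}
On an $s$-soliton the weighted Bochner formula gives
\begin{equation}\label{boch}
\tfrac12L|\nabla b|^2\ge|\nabla^2b|^2+\langle\nabla b,\nabla Lb\rangle .
\end{equation}
For $r=d(x,\cdot)$, Laplacian comparison \cite[Theorem 1.1(a)]{WW} gives
$Lr\le(n-1)/r+As$, off the cut locus and in the sense of distributions. Write
$dm=J(r,\zeta)\,dr\,d\zeta$ in polar coordinates at $x$, with $J=0$ past the cut
locus. Then $e^{-Asr}r^{1-n}J$ is nonincreasing in $r$ and at most $1$. Hence
\begin{gather}
\Theta(x,r):=e^{-Asr}r^{-n}m(B(x,r))
\quad\text{is nonincreasing in $r$ and at most $\omega_n$},\label{mono}\\
0\le\partial_r\,m(B(x,r))\le n\omega_ne^{Asr}r^{n-1}.\label{lip}
\end{gather}

\subsection*{Segment inequality}
Let $B=B(p,R)$, and let $\gamma_{xy}\colon[0,1]\to M$ be the minimal geodesic from
$x$ to $y$, which is unique for almost every pair. For Borel $h\ge0$,
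\begin{equation}\label{seg}
\int_B\int_B\Big(\int_{\gamma_{xy}}h\Big)\,dm(y)\,dm(x)
\le C(n,A,R)\int_{B(p,2R)}h\,dm .
\end{equation}
Indeed, these geodesics stay in $B(p,2R)$, and by symmetry it suffices to treat
$t\in[\frac12,1]$. For such $t$ and $r\le2R$ we have $J(r,\zeta)\le CJ(tr,\zeta)$.
So $\int_Bh(\gamma_{xy}(t))\,dm(y)\le C\int_{B(p,2R)}h\,dm$. Now integrate in $t$
and $x$.

\subsection*{Compactness under a curvature bound}
We use the local Cheeger--Gromov theorem in the following form.

\smallskip\noindent(CG)
\emph{Let $s_k$-solitons converge to $X$ in the pointed Gromov--Hausdorff sense,
and let $U\subset X$ be open. Suppose that for each $x\in U$ there are $r>0$ and
$x_k\to x$ such that the balls $B(x_k,r)$ have $|\Rm|$ bounded above and volume
bounded away from zero, uniformly in $k$. Then $U$ is a smooth $n$-manifold, a
subsequence of $(g_k,f_k)$ converges smoothly on $U$, and the limit metric locally
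induces the distance of $X$.}
\smallskip

We recall why the convergence is smooth. On smaller balls the injectivity radius
is bounded below \cite{CGT}, so there are harmonic charts of uniform size in which
$g$ is bounded in $C^{1,\alpha}$ \cite[Chapter 11]{P}. So is $f$, because
\eqref{sol} bounds $f$, $\nabla f$ and $\nabla^2f$. In these charts
\[
g^{ab}\partial_a\partial_bf=|\nabla f|^2+s^2(\tfrac n2-f),\qquad
g^{ab}\partial_a\partial_bg_{ij}=Q_{ij}(g,\partial g)+2(\nabla^2f)_{ij}-s^2g_{ij},
\]
with $Q$ quadratic in $\partial g$. Schauder estimates, applied first to $f$ and
then to $g$, improve $C^{l,\alpha}$ bounds to $C^{l+1,\alpha}$ bounds for every
$l\ge1$. The charts are then patched as in \cite[Chapter 11]{P}.

\section{Three lemmas}

A \emph{blow-up sequence} is a sequence of $s_k$-solitons with $s_k\to0$ such that
$m(B(x,r))\ge\kappa r^n$ for all $x$ and all $r\le1$, where $\kappa>0$ is fixed.
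In this section and the next we work on a blow-up sequence and omit the index $k$.
Points and functions on $M$ depend on $k$, limits are taken as $k\to\infty$, and
constants $C$ do not depend on $k$.

\begin{lemma}\label{gap}
If $\liminf\Vol B(p,1)\ge\omega_n$, then $|\Rm|(p)$ is bounded.
\end{lemma}

\begin{proof}
Otherwise $t=|\Rm|(p)^{-1/4}\to0$ along a subsequence. Let $q$ maximize
$|\Rm|(x)(t-d(p,x))^2$ on $\overline B(p,t)$, and put $K=|\Rm|(q)$ and
$\ell=t-d(p,q)$. Then $K\ell^2\ge t^{-2}\to\infty$, and $|\Rm|\le4K$ on
$B(q,\ell/2)$. The ball $B(q,1+t)$ contains $B(p,1)$, and the oscillation of $f$
on it tends to $0$. So \eqref{mono} gives $\Vol B(q,r)\ge(\omega_n-o(1))r^n$,
uniformly for $r\le1$.

By (CG), $(M,Kg,q)$ subconverges smoothly to a complete manifold with
$|\Rm|(q_\infty)=1$ and $\Vol B(q_\infty,r)\ge\omega_nr^n$ for all $r$. By
\eqref{sol} the limit potential is constant and the limit is Ricci flat. The
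equality case of Bishop's inequality makes it flat, a contradiction.
\end{proof}

In the next lemma $\|\Lambda^{n-1}du\|$ is the operator norm of $du$ on
$(n-1)$-vectors. The map $u$ need not be injective, uniformly Lipschitz, or a
Gromov--Hausdorff approximation.

\begin{lemma}\label{iso}
Let $M$ be oriented and $u\in C^1(M,\R^n)$. If $\det du\to1$ and
$\|\Lambda^{n-1}du\|\to1$ in $L^1(B(p,1))$, then
$\liminf\Vol B(p,1)\ge\omega_n$.
\end{lemma}

\begin{proof}
Write $B_r=B(p,r)$ and put
\[
F(r)=\int_{B_r}\|\Lambda^{n-1}du\|\,d\vol,\qquad
N_r(\xi)=\sum_{x\in B_r,\ u(x)=\xi}\operatorname{sign}\det du(x).
\]
By the area formula, $N_r$ is an integer-valued function in $L^1(\R^n)$, and
$\int N_r\,\Omega=\int_{B_r}u^*\Omega$ for every continuous $n$-form $\Omega$ on
$\R^n$. Let $\beta$ be a smooth compactly supported $(n-1)$-form on $\R^n$ with
$|\beta|\le1$, and let $\chi_\eps=\min\{1,(r-d(p,\cdot))_+/\eps\}$. If $F'(r)$
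exists, Stokes' theorem gives
\[
\int N_r\,d\beta=\lim_{\eps\to0}\int_M\chi_\eps\,u^*d\beta
=-\lim_{\eps\to0}\int_Md\chi_\eps\wedge u^*\beta\le F'(r).
\]
So $N_r$ has total variation $|DN_r|(\R^n)\le F'(r)$.

The sharp Sobolev inequality \cite{FF} states that
$n\omega_n^{1/n}\|N\|_{n/(n-1)}\le|DN|(\R^n)$ for $N\in BV(\R^n)$. Since $N_r$ is
integer-valued, $|N_r|\le|N_r|^{n/(n-1)}$. We obtain the classical isoperimetric
inequality for Jacobians:
\[
n\omega_n^{1/n}\Big|\int_{B_r}\det du\,d\vol\Big|^{1-1/n}\le F'(r)
\qquad\text{for almost every }r .
\]
Put $V(r)=\liminf\Vol B_r$. Integrating in $r$, and using the hypotheses and
Fatou's lemma, we get
\[
V(r)\ge n\omega_n^{1/n}\int_0^rV(t)^{1-1/n}\,dt\qquad(0<r\le1).
\]
Hence $\theta=\inf_{0<r\le1}r^{-n}V(r)$ satisfies
$\theta\ge\omega_n^{1/n}\theta^{1-1/n}$. Since $\theta\ge\kappa>0$, this gives
$\theta\ge\omega_n$.
\end{proof}

Call $z$ a \emph{vertex} if there is a constant $c$ such that $m(B(z,r))\to cr^n$
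for every $r>0$.

\begin{lemma}\label{radial}
Let $z$ be a vertex, $\rho=\frac12d(z,\cdot)^2$, and $R>0$. There are functions
$b\in C^2(M)$ with $|\nabla b|\le C$ such that
\[
\nabla b-\nabla\rho\to0\quad\text{and}\quad\nabla^2b-g\to0
\qquad\text{in }L^2(B(z,R)).
\]
\end{lemma}

\begin{proof}
By Laplacian comparison, $\nu=n-L\rho$ is a signed measure with
$\nu\ge-As\,d(z,\cdot)\,m$. Let $\phi\in C_c^\infty(\R)$. Since
$|\nabla\rho|^2=2\rho$ almost everywhere and $z$ is a vertex,
\[
\int\phi(\rho)\,d\nu=\int\big(n\phi(\rho)+2\rho\phi'(\rho)\big)\,dm
\ \longrightarrow\ cn\int_0^\infty\frac d{dr}\big(r^n\phi(r^2/2)\big)\,dr=0 .
\]
Together with the lower bound on $\nu$, this shows that $|\nu|(B(z,r))\to0$ for
every $r$. Therefore
\begin{equation}\label{chain}
L\phi(\rho)=h_\phi-\phi'(\rho)\nu,\qquad
h_\phi:=n\phi'(\rho)+2\rho\phi''(\rho),\qquad
\int|\phi'(\rho)|\,d|\nu|\to0 .
\end{equation}

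Fix $\phi$ with $\phi(t)=t$ on $[0,2R^2]$. On the closed manifold $M$, solve
\[
b-Lb=H:=\phi(\rho)-h_\phi .
\]
The function $H$ is bounded and Lipschitz, uniformly in $k$. So $b\in W^{3,p}$ for
all $p<\infty$, and in particular $b\in C^2$. Moreover $|b|\le\sup|H|$ and
$|\nabla b|\le\Lip H$. For smooth $H$ both bounds follow from the maximum
principle, since at a maximum of $|\nabla b|$ inequality \eqref{boch} gives
$0\ge\langle\nabla b,\nabla b-\nabla H\rangle$. For Lipschitz $H$ they follow by
approximation.

The difference $\eta=b-\phi(\rho)$ is uniformly bounded and satisfies
$\eta-L\eta=-\phi'(\rho)\nu$. Testing with $\eta$ gives
\[
\int\big(\eta^2+|\nabla\eta|^2\big)\,dm=-\int\eta\,\phi'(\rho)\,d\nu\to0 .
\]
On $B(z,2R)$ we have $b=\rho+\eta$, which proves the first limit.

It also follows that the uniformly bounded function $w=\frac12|\nabla b|^2-b$
tends to $0$ in $L^2(B(z,2R))$. On this ball $Lb=n+\eta$. Using \eqref{boch} and
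$|\nabla^2b|^2=|\nabla^2b-g|^2+2\Delta b-n$, we get
\[
Lw\ge|\nabla^2b-g|^2+\langle\nabla b,\nabla\eta+2\nabla f\rangle+\eta
\]
almost everywhere on it. The last two terms tend to $0$ in $L^1(B(z,2R))$. Fix
$0\le\psi\in C_c^\infty((-\infty,2R^2))$ with $\psi=1$ on $[0,R^2/2]$. Multiply by
$\psi(\rho)$, integrate by parts, and apply \eqref{chain} to $\psi$:
\[
\int_{B(z,R)}|\nabla^2b-g|^2\,dm
\le\int wh_\psi\,dm-\int w\,\psi'(\rho)\,d\nu+o(1)\to0 .\qedhere
\]
\end{proof}

\section{The key proposition}

\begin{proposition}\label{key}
Let $z_0,\dots,z_N$ be vertices in a blow-up sequence, with
$d(z_i,z_l)\to d_{il}<\infty$. If $|\Rm|(z_0)\to\infty$, then there are
$\xi_0,\dots,\xi_N\in\R^{n-2}$ with $|\xi_i-\xi_l|=d_{il}$.
\end{proposition}

\begin{proof}
\emph{The distances are Euclidean.}
Fix $R>1+\max d_{il}$ and let $B=B(z_0,R)$. Let $\rho_i=\frac12d(z_i,\cdot)^2$, and
let $b_i$ be given by Lemma~\ref{radial} on $B(z_i,3R)\supset B(z_0,2R)$. The
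functions $v_i=b_i-b_0$ have bounded gradients, and $\nabla^2v_i\to0$ in
$L^2(B(z_0,2R))$. Apply \eqref{seg} with
$h=|\nabla\langle\nabla v_i,\nabla v_l\rangle|$. It shows that
$\langle\nabla v_i,\nabla v_l\rangle$ minus its mean over $B$ tends to $0$ in
$L^1(B)$. Along a subsequence the means converge to a positive semidefinite
matrix. So there are vectors $\xi_0=0,\xi_1,\dots,\xi_N\in\R^N$ with
\[
\langle\nabla v_i,\nabla v_l\rangle\to\langle\xi_i,\xi_l\rangle
\quad\text{in }L^1(B).
\]
Consequently $|\nabla\rho_i-\nabla\rho_l|^2\to|\xi_i-\xi_l|^2$ in $L^1(B)$.

Let $0<\eps<1$. Almost everywhere on $B(z_i,\eps)\subset B$ we have
$|\nabla\rho_i|<\eps$ and $|\nabla\rho_l|=d(z_l,\cdot)$, so
$|\nabla\rho_i-\nabla\rho_l|$ is within $2\eps$ of $d(z_i,z_l)$. This ball has
measure at least $\kappa\eps^n$. Letting $k\to\infty$ and then $\eps\to0$ gives
$|\xi_i-\xi_l|=d_{il}$.

\smallskip
\emph{The $\xi_i$ span at most $n-2$ dimensions.}
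Suppose not. Then fixed linear combinations of the $v_i$ give functions
$u_1,\dots,u_{n-1}$ with bounded gradients such that
\begin{equation}\label{frame}
G:=\big(\langle\nabla u_i,\nabla u_l\rangle\big)\to I,\qquad
\nabla^2u_i\to0,\qquad\nabla^2b_0-g\to0\qquad\text{in }L^1(B(z_0,1)).
\end{equation}
Whenever $M$ is not orientable, replace it by its orientation double cover, and
lift $z_0$ and all the functions. A ball upstairs maps onto the corresponding ball
downstairs, at most two-to-one. So we still have a blow-up sequence, the gradient
bounds, \eqref{frame}, and $|\Rm|(z_0)\to\infty$. Nothing else is used below, so we
may assume that $M$ is oriented.

Let $T$ be the cross product of $\nabla u_1,\dots,\nabla u_{n-1}$, defined by
$\langle T,X\rangle=d\vol(\nabla u_1,\dots,\nabla u_{n-1},X)$. Put
\[
u_n=\langle T,\nabla b_0\rangle,\qquad u=(u_1,\dots,u_n)\in C^1(M,\R^n).
\]
Then $du_n(X)=\langle\nabla_XT,\nabla b_0\rangle+\nabla^2b_0(X,T)$. The volume form
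is parallel, so
\begin{equation}\label{last}
|\nabla u_n-T|\le C\sum_{i<n}|\nabla^2u_i|+C|\nabla^2b_0-g|\to0
\qquad\text{in }L^1(B(z_0,1)).
\end{equation}

In an oriented orthonormal frame, let $P$ be the matrix with rows
$\nabla u_1,\dots,\nabla u_{n-1},T$. Then $\det P=\det G$ and
$PP^{\mathsf t}=\operatorname{diag}(G,\det G)$. So $\det P$ and
$\|\Lambda^{n-1}P\|$ are continuous functions of $G$, equal to $1$ at $G=I$.
As $G$ is bounded, both tend to $1$ in $L^1(B(z_0,1))$.

The matrix of $du$ differs from $P$ only in its last row. Every minor is affine in
that row, with bounded coefficients. By \eqref{last}, $\det du$ and
$\|\Lambda^{n-1}du\|$ also tend to $1$ in $L^1(B(z_0,1))$. Lemmas~\ref{iso}
and~\ref{gap} now show that $|\Rm|(z_0)$ is bounded, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{The limit and its smooth part}
Assume $D\ge1$, and normalize $f_k$ as in Section~\ref{facts}. The $M_k$ are then
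$1$-solitons. By \eqref{mono} and the volume bound there are $\kappa,C>0$ with
\begin{equation}\label{ahl}
\kappa r^n\le m_k(B(x,r))\le Cr^n\qquad(x\in M_k,\ 0<r\le2D).
\end{equation}
By Gromov's theorem, a subsequence converges to a compact length space $Y$. Realize
the convergence inside one compact metric space $Z$. We may assume that $m_k$
converges weakly to a measure $\mu$ on $Y$.

The functions $r\mapsto m_k(B(x,r))$ are uniformly Lipschitz by \eqref{lip}. Hence
\begin{equation}\label{balls}
m_k(B(x_k,r))\to\mu(B(y,r))\quad\text{uniformly in $r$, whenever }x_k\to y .
\end{equation}
So \eqref{mono}, \eqref{lip} and \eqref{ahl} hold on $Y$, with
$\Theta(y,r)=e^{-Ar}r^{-n}\mu(B(y,r))$. In particular
$\Theta(y)=\lim_{r\to0}\Theta(y,r)\le\omega_n$ exists, and every point has a
tangent cone. We never need to identify $\mu$ with a weighted Hausdorff measure.

Let $\Sigma$ be the set of $y\in Y$ such that, along some subsequence, there are
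$x_k\in M_k$ with $x_k\to y$ and $|\Rm|(x_k)\to\infty$. A diagonal argument shows
that $\Sigma$ is closed, and that the curvature of $M_k$ is uniformly bounded near
each point of $Y\setminus\Sigma$. By (CG), assertion (ii) holds on
$Y\setminus\Sigma$ along a further subsequence. (We keep the present subsequence
in the arguments below.) In particular $\mathcal S\subset\Sigma$.

Proposition~\ref{key} has the following consequence on $Y$.

\smallskip\noindent$(*)$
\emph{Let $s_j\to0$ and $y_j^0,\dots,y_j^N\in Y$, with $y_j^0\in\Sigma$. Suppose
that $d(y_j^i,y_j^l)/s_j\to d_{il}<\infty$, and that for each $i$ the limit
$\lim_j\Theta(y_j^i,rs_j)$ exists and is independent of $r>0$. Then the $d_{il}$
are the mutual distances of points of $\R^{n-2}$.}
\smallskip

Indeed, by \eqref{balls} and the definition of $\Sigma$, for each $j$ we can
choose $k=k(j)$ and $z_0,\dots,z_N\in M_k$ with
\[
s_j^2|\Rm|(z_0)\ge j,\qquad d(z_i,y_j^i)\le\frac{s_j}j,\qquad
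\sup_r\big|m_k(B(z_i,r))-\mu(B(y_j^i,r))\big|\le\frac{s_j^n}j .
\]
Then $(M_{k(j)},s_j^{-2}g_{k(j)},f_{k(j)})$ is a blow-up sequence in which the $z_i$
are vertices, and Proposition~\ref{key} applies.

\subsection*{$\Sigma$ is the singular set}
Suppose that $y\in\Sigma$ and $(Y,d/s_j,y)\to(\R^n,0)$ for some $s_j\to0$. Along a
subsequence, $s_j^{-n}\mu$ converges to a measure $\mu_\infty$ on $\R^n$. If
$x_j\in Y$ converges to $x\in\R^n$, then, as in \eqref{balls},
\[
\Theta(x_j,rs_j)\to\theta(x,r):=r^{-n}\mu_\infty(B(x,r)).
\]
This function is nonincreasing in $r$, and $\theta(0,r)=\Theta(y)$ for all $r$.
Comparing $B(x,r)$ with $B(0,r\pm|x|)$ shows that $\theta(x,r)\to\Theta(y)$ as
$r\to\infty$. Hence $\theta(x,r)\ge\Theta(y)$ for all $x$ and $r$.

As $r\to0$, the measures $\omega_n^{-1}\theta(x,r)\,dx$ converge weakly to
$\mu_\infty$, so $\mu_\infty\ge\omega_n^{-1}\Theta(y)\,dx$. These two measures give
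the same mass to every ball centered at $0$, so they are equal. Thus $\theta$ is
constant. Now apply $(*)$ to $y_j^0=y$ and to points converging to the standard
basis vectors of $\R^n$. It places the vertices of a nondegenerate $n$-simplex
isometrically in $\R^{n-2}$, which is impossible.

So no tangent cone at a point of $\Sigma$ is $\R^n$. Therefore
$\mathcal S=\Sigma$. This proves (ii) and shows that $\mathcal S$ is closed.

\subsection*{Dimension}
Fix $0<\eps<\frac12$ and let $N=\lfloor(3/\eps)^{n-2}\rfloor$. By comparing volumes,
a subset of $\R^{n-2}$ whose mutual distances lie in $[\eps,1]$ has at most $N$
points. Put
\[
E_{\delta,\sigma}=\{y\in\Sigma:\ \Theta(y)-\Theta(y,\sigma)\le\delta\}.
\]
We claim that there is $\delta>0$ such that, whenever $0<\sigma\le1$ and
$0<s\le\delta\sigma$, the set $E_{\delta,\sigma}$ does not contain $N+1$ points
with mutual distances in $[\eps s,s]$.

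Otherwise there are such points $y_j^0,\dots,y_j^N\in E_{\delta_j,\sigma_j}$, with
$\delta_j\to0$ and $s_j\le\delta_j\sigma_j$. Pass to a subsequence along which all
$\Theta(y_j^i)$ and $d(y_j^i,y_j^l)/s_j$ converge. For fixed $r$ and large $j$ we
have $rs_j\le\sigma_j$, so $0\le\Theta(y_j^i)-\Theta(y_j^i,rs_j)\le\delta_j$. Then
$(*)$ contradicts the choice of $N$. This proves the claim.

Take a subset of $E_{\delta,\sigma}$ of diameter at most $s\le\delta\sigma$.
Choosing a maximal $\eps s$-separated set in it, we cover it by at most $N$ subsets
of diameter at most $2\eps s$. Iterating, we cover it by $N^l$ sets of diameter at
most $(2\eps)^ls$, for every $l$. Since $Y$ is compact,
\[
\dim_HE_{\delta,\sigma}\le(n-2)\,\frac{\log(3/\eps)}{\log(1/(2\eps))}.
\]
The same bound holds for $\Sigma=\bigcup_{i\ge1}E_{\delta,1/i}$. Letting
$\eps\to0$ proves (i).

\subsection*{Connectedness and the distance}
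By (i) and \eqref{ahl}, $\mu(\mathcal S)=0$ while every ball has positive measure.
So $\mathcal R$ is dense.

From now on balls are taken in $Z$. Let $y,y'\in\mathcal R$, and let $0<\eps<1$ be
so small that $B(y,2\eps)$ and $B(y',2\eps)$ miss $\mathcal S$. Let $\tau>0$. By
(i), the compact set $\mathcal S$ is covered by finitely many open balls
$B(x_i,r_i)$ with $x_i\in\mathcal S$, $r_i<\eps/2$ and $\sum r_i^{n-1}<\tau$. The
function $h=\sum r_i^{-1}\mathbf 1_{B(x_i,2r_i)}$ satisfies
$\int h\,dm_k\le C\tau$ by \eqref{ahl}.

Consider pairs of points $x\in M_k\cap B(y,\eps)$ and $x'\in M_k\cap B(y',\eps)$.
For large $k$ they form a set of measure at least $\kappa^2(\eps/2)^{2n}$. Apply
\eqref{seg} with $R=2D$. If $\tau$ is small enough, then for each large $k$ some
such pair has $\int_{\gamma_{xx'}}h<1$. This geodesic starts outside every
$B(x_i,2r_i)$. So it misses every $B(x_i,r_i)$, since reaching one would contribute
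at least $1$ to the integral.

By the Arzel\`a--Ascoli theorem, these geodesics subconverge to a curve in
$Y\setminus\bigcup B(x_i,r_i)\subset\mathcal R$ of length at most $d(y,y')+2\eps$.
Join its endpoints to $y$ and $y'$ by shortest paths. These have length at most
$\eps$, so they lie in $\mathcal R$. We obtain a curve in $\mathcal R$ from $y$ to
$y'$ of length at most $d(y,y')+4\eps$. On $\mathcal R$, lengths measured by $d$
and by $g_\infty$ agree, by (CG). Letting $\eps\to0$ proves (iii). \qed

\end{document}
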